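\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Ns}{\mathscr{N}_\star}
\newcommand{\Ps}{{\cal P}_\star}
\newcommand{\Ss}{{\cal S}_\star}
\newcommand{\dir}{d_{\scriptscriptstyle\rm IR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Critical Transport Forces the Anderson Electron into Lower Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical Anderson electron is known to be fully confined to its effective
support provided that the dimension $\dir$ of this support is below the
dimension $D$ of space. In three dimensions this premise has been taken from
numerical wave functions. We derive it from transport. For the orthogonal
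Anderson model in any $D$ and at any disorder strength, we prove that spreading
no faster than the critical law $t^{1/D}$ implies $\dir<D$, with the probability
outside the support vanishing as a power of the system size. It is enough that
a Thouless number stays bounded with nonzero probability. The transport bound is
the only hypothesis: nothing is assumed about the geometry of eigenstates. The
proof rests on an unconditional inequality for the local density of states.
\end{abstract}

\maketitle

Two properties are regarded as hallmarks of the Anderson
transition~\cite{Anderson}. The first concerns transport. At the mobility edge
the Thouless number~\cite{Thouless} does not grow with the size of the
system~\cite{Wegner76,AALR}, and a wave packet in $D$ dimensions spreads as
$t^{1/D}$. This law has been seen in simulations~\cite{Ohtsuki} and with cold
atoms~\cite{Lemarie}. The second concerns geometry: critical eigenstates fill a
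vanishing part of space~\cite{Wegner80,Aoki,Castellani}. The evidence for it
comes from field theory and from numerical diagonalization~\cite{Evers}. In this
Letter we prove that the first property implies the second.

The volume filled by a state can be measured by effective
counting~\cite{ENT,ECD}. A normalized state $\Psi$ on $N=L^D$ sites, with
probabilities $p_x=|\Psi_x|^2$, has the minimal effective count
\begin{equation}
  \Ns[\Psi]=\sum_x \min\{Np_x,1\}.
  \label{eq:count}
\end{equation}
Its effective support $\Ss$ consists of the $\Ns$ most probable sites, the last
one taken fractionally, and $\Ps$ is the probability carried by $\Ss$. The
dimension $\dir$ is the exponent with which the average of $\Ns$ grows in $L$.
We take the upper limit of $\ln\langle\Ns\rangle/\ln L$, so that no scaling form
is presupposed.

Horv\'ath and Marko\v{s}~\cite{HM} showed that $\dir<D$ implies $\Ps\to1$. Their
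argument gives
\begin{equation}
  1-\Ps\le \Ns/N .
  \label{eq:leak}
\end{equation}
Indeed, at most $\Ns$ sites have $p_x>1/N$, so all of them lie in $\Ss$, and any
other site contributes $Np_x$ to \eqref{eq:count}. They concluded that the
critical electron in $D=3$ lives in a space of lower dimension, using their
numerical value $\dir\approx8/3$~\cite{HMsuper}, and confirmed $\Ps\to1$ by
simulation. Later numerical work resolved the dimensions present inside
$\Ss$~\cite{HMtop}. Burmistrov~\cite{Burmistrov} expressed $\dir$ through the
multifractal spectrum, whose measured form gives $\dir\approx2.73$; see
Ref.~\cite{HMreply} for the reply. In each case $\dir<3$ is ultimately read off
computed eigenstates.

Recent rigorous work does not supply this inequality. Two preprints of
OpenAI~\cite{OpenAI} announce pure point spectrum in $D=2$ and absolutely
continuous spectrum at weak disorder in $D\ge3$, but their theorems do not
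concern the mobility edge. Keating and Uebersch\"ar~\cite{KU} prove
multifractality of momentum-space measures for point-like scatterers in
$D\ge5$. Relations tying fractal exponents to dynamics and level statistics have
been proposed~\cite{CKL,Ketzmerick}, but we know of no proof that critical
transport forces those exponents to be nontrivial.

We consider the model of Ref.~\cite{HM} in any dimension,
\begin{equation}
  (H\varphi)_x=V_x\varphi_x+\sum_{y\sim x}\varphi_y ,
  \label{eq:H}
\end{equation}
on the periodic lattice of side $L$. The sum runs over nearest neighbors, and the
$V_x$ are independent and uniform in $[-W/2,W/2]$, with $W>0$. Let
$G(z)=(H-z)^{-1}$ with $z=E+i\eta$, and let $\E$ denote expectation. Fix an
energy $E_c$ inside the spectrum, $|E_c|<2D+W/2$. The case of main interest is
$D=3$, $E_c=0$, $W\approx16.54$~\cite{Slevin}. Eigenstates $\Psi_i$ with energies
$\lambda_i$ are averaged in a shrinking window around $E_c$:
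\begin{equation}
  \langle X\rangle=\frac{\E\sum_i w(\lambda_i)X[\Psi_i]}{\E\sum_i w(\lambda_i)},
  \qquad w(\lambda)=\frac{\delta}{(\lambda-E_c)^2+\delta^2},
  \qquad \delta=N^{-\gamma}.
  \label{eq:average}
\end{equation}

Here we ask what transport alone implies about $\langle\Ns\rangle$ and
$\langle\Ps\rangle$. Transport will be constrained only in a critical region
\begin{equation}
  \cW=\{E+i\eta:\ 0<\eta\le1,\ |E-E_c|\le\eta^{\theta}\},
\end{equation}
where $\theta\in(0,1)$ may be as close to $1$ as we like. We use two conditions.
The first is an upper bound on spreading, with $|x|$ the maximum norm.

\smallskip
\noindent{\bf (A)} {\it For some $s>3D$ and $C<\infty$, the model on
$\mathbb Z^D$ satisfies}
\begin{equation}
  \eta\sum_x|x|^s\,\E|G_{x0}(z)|^2\le C\eta^{-s/D}\qquad\text{for all }z\in\cW .
  \label{eq:A}
\end{equation}

\noindent
Up to a factor $\pi$, the left side is the $s$-th moment of the displacement,
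resolved in energy and averaged over times $t\sim1/\eta$. Thus (A) says that the
displacement is at most of order $t^{1/D}$.

The second condition is local. Let $Q(r)=\{x:|x|\le r\}$, and consider the shell
$A(\ell)=Q(2\ell)\setminus Q(\ell)$ with integer $\ell\ge3$. A {\it wave} in this
shell is any function $\varphi$ satisfying $(H-z)\varphi=0$ at all sites of
$A(\ell)$. No boundary condition is imposed. Its outgoing flux is
\begin{equation}
  J_\ell(\varphi)=\im\!\!\sum_{\substack{x\in Q(2\ell),\ y\notin Q(2\ell)\\ y\sim x}}
  \!\!\bar\varphi_y\varphi_x .
\end{equation}
Let $\Gamma_\ell(z)$ be the least $\Gamma\ge0$ such that
$J_\ell(\varphi)\le\Gamma\|\varphi\|^2_{A(\ell)}$ for all waves. A subscript on a
norm restricts it to that set. This largest escape rate is our version of the
Thouless energy. It depends only on the potential in the shell.

\smallskip
\noindent{\bf (T)} {\it There are $K,g,q>0$ such that, for all $z\in\cW$ with
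sufficiently small $\eta$,}
\begin{equation}
  \Prob\{\Gamma_\ell(z)\le g\eta\}\ge q
  \qquad\text{whenever}\qquad K\le\eta\ell^D\le4^DK .
  \label{eq:T}
\end{equation}

\noindent
Here $\eta$ is comparable to the level spacing of the shell. So (T) says that
the Thouless number stays finite with some fixed probability, however small. Our
result is the following.

\smallskip
\noindent{\bf Theorem.} {\it Condition {\rm(A)} implies {\rm(T)}. If {\rm(T)}
holds, then for every $\gamma\in(\theta,1)$ there are $\kappa>0$ and $C<\infty$
such that, for all large $L$,}
\begin{equation}
  \langle\Ns\rangle\le CL^{D-\kappa},\qquad
  1-\langle\Ps\rangle\le CL^{-\kappa}.
  \label{eq:main}
\end{equation}
{\it In particular, $\dir\le D-\kappa<D$ and $\langle\Ps\rangle\to1$.}
\smallskip

Three remarks fix the scope of this statement.
(i) Both the premise and the conclusion of Ref.~\cite{HM} now follow from a
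one-sided bound on transport. No multifractal ansatz or sigma model enters.
(ii) We do not prove (A) or (T) at the three-dimensional mobility edge. They
express what scaling theory means by criticality. That theory predicts them for
$\theta\ge1/(D\nu)$, where $\nu$ is the correlation length exponent. In $D=3$
this threshold is about $0.21$~\cite{Slevin}.
(iii) The theorem lies beyond the Guarneri bound~\cite{Guarneri,Last}, which
deduces singular spectral measures from spreading {\it slower} than $t^{1/D}$.
At the borderline no deterministic argument can work. The clean chain spreads
exactly as $t^{1/D}=t$, yet its plane waves have $\Ns=N$.

\smallskip
We now turn to the proof, starting from an inequality that needs neither (A) nor
(T). The idea is to refine the energy resolution in steps, so that the local
density of states becomes a martingale. Whenever the electron is held in a region
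with boundedly many levels at the current resolution, disorder forces this
martingale to fluctuate. Its square root then loses a fixed fraction of its mean.

Below, $C$ and $c$ are positive constants independent of $L$, and $e_x$ is the
unit vector at site $x$. With $\partial_x=\partial/\partial V_x$, we use the
standard relations
\begin{equation}
  G_{xy}=G_{yx},\qquad \partial_xG_{yy'}=-G_{yx}G_{xy'},\qquad
  \im G_{xx}=\eta\|Ge_x\|^2,\qquad \E_x\im G_{xx}\le\pi/W .
  \label{eq:standard}
\end{equation}
Here $\E_x$ averages over $V_x$ alone. The last bound~\cite{Wegner81} holds
because $G_{xx}=1/(V_x-\sigma)$, where $\sigma$ is independent of $V_x$ and
$\im\sigma>0$.

Fix numbers $Y\ge M\ge4$. Put $z_0=E_c+i\delta$ and $z_k=E_k+i\eta_k$, with
$\eta_k=\delta M^{-k}$. The increments $E_k-E_{k-1}$ are centered Cauchy variables
of half-width $\eta_{k-1}-\eta_k$, independent of each other and of $V$. From now
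on $\E$ includes them. By the Poisson formula, the average $\E'$ over the $k$-th
increment satisfies
\begin{equation}
  \E' F(z_k)=F(z_{k-1})
  \label{eq:poisson}
\end{equation}
for every $F$ that is bounded and harmonic in $\im z\ge\eta_k$. Write
$f_k=G_{00}(z_k)$ and $u_k=\im f_k$.

Choose any deterministic sets of sites $B_1,\dots,B_n$. At step $k$ let
\begin{equation}
  \psi=G(z_k)e_0,\qquad b_x=1-\frac{\cosh(V_x/\eta_k)}{\cosh(W/2\eta_k)} .
\end{equation}
The factor $b_x\in[0,1]$ vanishes at $V_x=\pm W/2$ and is close to $1$ outside
thin layers there. It satisfies $\eta_k|\partial_xb_x|\le1-b_x$ and
$\E_x(1-b_x)\le2\eta_k/W$. Define
\begin{equation}
  m_k=\frac{\sum_{x\in B_k}b_x|\psi_x|^2}{\|\psi\|^2},\qquad
  T_k=\sum_{x\in B_k}\bigl(\eta_k\im G_{xx}(z_k)+1-b_x\bigr).
  \label{eq:mT}
\end{equation}
Roughly, $m_k$ is the part of the wave packet still in $B_k$ at time $1/\eta_k$,
and $T_k$ counts the levels available to it there. Call step $k$ {\it active} if
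$m_k\ge4/M$ and $T_k\le Y$. Let $n_+$ be the number of active steps among
$1,\dots,n$. We claim that
\begin{equation}
  \E\Bigl[\sqrt{u_n}\,(1+a)^{n_+}\Bigr]\le\sqrt{\pi/W},
  \qquad a=(120MY)^{-2}.
  \label{eq:master}
\end{equation}

To prove this, let $\chi(t)=\min\{1,\max\{0,t\}\}$ and set
\begin{equation}
  \zeta_k=\chi(Mm_k/2-1)\,\chi(2-T_k/Y),\qquad
  R_k=\sqrt{u_k}\,\prod_{j=1}^k(1+a\zeta_j^2).
\end{equation}
Then $\zeta_k=1$ at active steps, and $\zeta_k=0$ unless $m_k>2/M$ and $T_k<2Y$.
Since $\E R_0\le\sqrt{\pi/W}$ by \eqref{eq:standard}, it suffices to show that
$\E R_k\le\E R_{k-1}$. Fix $k$, drop it from $\eta_k,m_k,T_k,\zeta_k$, and write
\begin{equation}
  R=R_{k-1},\qquad \rho=\frac{u_k}{u_{k-1}},\qquad
  \xi=\frac{f_k-f_{k-1}}{u_{k-1}}=v+i(\rho-1),\qquad \tau=\min\{|\xi|,1\},
\end{equation}
with $v$ real. Note that $R$ does not depend on the $k$-th increment.

We first show that a fluctuation of $f_k$ lowers the mean of $\sqrt{u_k}$. As
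functions of $z_k$, both $\xi$ and $2i/(\xi+2i)$ are bounded and holomorphic in
$\im z\ge\eta$. At $z_{k-1}$ they equal $0$ and $1$. Hence \eqref{eq:poisson}
gives
\begin{equation}
  \E'\rho=1,\qquad \E'\,\frac{2(1+\rho)}{v^2+(1+\rho)^2}=1 .
\end{equation}
Consider
\begin{equation}
  \Phi=\frac{2}{1+\rho}-\frac{2(1+\rho)}{v^2+(1+\rho)^2}
      =\frac{2v^2}{(1+\rho)\,(v^2+(1+\rho)^2)} .
\end{equation}
The two identities and $(1+\sqrt\rho)^2\le2(1+\rho)$ yield
\begin{equation}
  \E'\Phi=\E'\Bigl(\frac2{1+\rho}-1+\frac{\rho-1}2\Bigr)
  =\E'\frac{(\rho-1)^2}{2(1+\rho)}\le\E'(1-\sqrt\rho)^2=2\,\E'(1-\sqrt\rho).
  \label{eq:Phi}
\end{equation}
If $\rho\le2$, then $\min\{v^2,1\}\le15\Phi$ and $(\rho-1)^2\le6(1-\sqrt\rho)^2$.
If $\rho>2$, then $1\le6(1-\sqrt\rho)^2$. In both cases
$\tau^2\le15\Phi+6(1-\sqrt\rho)^2$. Therefore
\begin{equation}
  \E[R\tau^2]\le42\,\Delta,\qquad
  \Delta\equiv\E[R(1-\sqrt\rho)]=\tfrac12\E[R(1-\sqrt\rho)^2].
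  \label{eq:gap}
\end{equation}

Next we show that disorder forces such a fluctuation at active steps. Hold all
energies fixed, so that only $V$ is random. For a Lipschitz function $F(V)$
define, almost everywhere,
\begin{equation}
  \cD F=\eta\sum_{x\in B_k}b_x\,\frac{\bar\psi_x}{\psi_x}\,\partial_xF,\qquad
  |\nabla F|_\eta=\eta\sum_x|\partial_xF| .
\end{equation}
Terms with $\psi_x=0$ are omitted from $\cD$. Clearly
$|\cD F|\le|\nabla F|_\eta$. The phases in $\cD$ make all sites shift $f_k$ in the
same direction. Since $\partial_xf_k=-\psi_x^2$,
\begin{equation}
  \cD f_k=-m\,u_k .
  \label{eq:response}
\end{equation}
This deformation is also cheap. As a function of $V_x$, the amplitude $\psi_x$ is
a constant times $1/(V_x-\sigma)$, so it vanishes either identically or nowhere.
In the latter case $\partial_x\psi_x=-G_{xx}\psi_x$ gives
\begin{equation}
  \partial_x(\bar\psi_x/\psi_x)=2i\,(\im G_{xx})\,\bar\psi_x/\psi_x .
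\end{equation}
Integrate by parts in each $V_x$. The factor $b_x$ removes the boundary terms,
and we obtain
\begin{equation}
  |\E\,\cD F|\le2\,\E[\,T|F|\,].
  \label{eq:parts}
\end{equation}

To use this we need bounds on derivatives. An infinitesimal change of the
potential with $\max_x|\dot V_x|\le\eta$ gives
$\|\dot\psi\|=\|G\dot V\psi\|\le\|\psi\|$ and $|\dot b_x|\le1$. Hence
$|\nabla m|_\eta\le5$. From \eqref{eq:standard} we also get
\begin{equation}
  |\nabla T|_\eta\le T,\qquad |\nabla f_k|_\eta=u_k,\qquad
  |\nabla u_{k-1}|_\eta\le|\nabla f_{k-1}|_\eta=u_{k-1}/M .
  \label{eq:derivs}
\end{equation}
It follows that $|\nabla\zeta|_\eta\le5M/2+2\le3M$. The same bound at an earlier
step $j$ reads $|\nabla\zeta_j|_\eta\le3M\cdot M^{j-k}$. Thus
$|\nabla\ln R|_\eta\le1/(2M)+8a\le1$, and
\begin{equation}
  |\nabla(R\zeta^2)|_\eta\le(1+6M)R\zeta .
  \label{eq:weight}
\end{equation}

Let $h=\xi\max\{1-|\xi|,0\}$, so that $|h|\le\tau$. Where $|\xi|<1$,
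Eqs.~\eqref{eq:response} and \eqref{eq:derivs} give $|\nabla\xi|_\eta\le3$ and
$|\cD\xi+m\rho|\le(1+\tau)/M$. There we also have $|\cD h-\cD\xi|\le6\tau$ and
$|\rho-1|\le\tau$. Hence
\begin{equation}
  |\cD h+m|\le1/M+8\tau .
  \label{eq:Dh}
\end{equation}
This holds almost everywhere on $|\xi|\ge1$ too, since there $\cD h=0$ and
$m\le1=\tau$. Now apply \eqref{eq:parts} to $F=R\zeta^2h$. Using
\eqref{eq:weight}, and $T<2Y$ wherever $\zeta\ne0$, we find
\begin{equation}
  \bigl|\E[R\zeta^2\,\cD h]\bigr|\le(4Y+1+6M)\,\E[R\zeta\tau].
\end{equation}
Since $m>2/M$ wherever $\zeta\neq0$, Eq.~\eqref{eq:Dh} turns this into
\begin{equation}
  M^{-1}\E[R\zeta^2]\le(4Y+6M+9)\,\E[R\zeta\tau]\le13Y\,\E[R\zeta\tau].
\end{equation}
The Cauchy--Schwarz inequality gives $\E[R\zeta^2]\le(13MY)^2\,\E[R\tau^2]$.
Average this over the energies and combine it with \eqref{eq:gap}. Because
$R_k=R\sqrt\rho\,(1+a\zeta^2)$ and $\sqrt\rho\le2+(1-\sqrt\rho)^2$,
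\begin{equation}
  \E R_k-\E R_{k-1}\le-\Delta+2a\Delta+2a\,\E[R\zeta^2]
  \le-\bigl(1-2a-84(13MY)^2a\bigr)\Delta\le0 .
\end{equation}
This proves \eqref{eq:master}.

\smallskip
We now show that (T) makes a fixed fraction of all steps active. Take
$M\ge8^D$, to be enlarged below, and set
\begin{equation}
  \ell_k=\bigl\lceil(K/\eta_k)^{1/D}\bigr\rceil,\qquad
  B_k=Q(3\ell_k),\qquad \Lambda_k=Q(6\ell_k)\quad(k\ge1),\qquad
  \Lambda_0=\emptyset .
  \label{eq:scales}
\end{equation}
Let $n$ be the largest index with $14\ell_n\le L$. Then $\Lambda_n$ and its
neighbors fit into the periodic lattice, $N\eta_n\ge K$, and
\begin{equation}
  n=(1-\gamma)\,\frac{\ln N}{\ln M}+O(1).
  \label{eq:n}
\end{equation}
The variable $E_k-E_c$ is Cauchy with half-width below $\delta$. So the
probability that some $z_k$ leaves $\cW$ is at most
$\sum_{k\le n}\delta\eta_k^{-\theta}\le CN^{\theta-\gamma}$. We condition on a
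sequence of energies that stays in $\cW$.

Call step $k$ {\it slow} if $\Gamma_\ell(z_k)\le g\eta_k$ for both $\ell=\ell_k$
and $\ell=3\ell_k$. For large $L$, both sizes are in the range of \eqref{eq:T},
and $\ell_{k+1}\ge6\ell_k$. The $2n$ shells are then disjoint, so the steps are
slow independently, each with probability at least $q^2$. By Hoeffding's
inequality, at least $q^2n/2$ steps are slow, except with probability $e^{-cn}$.

At a slow step the inner shell controls $m_k$ and the outer shell controls
$T_k$. Both arguments use flux balance. If $(H-z)\varphi=e_x$ on $Q(2\ell)$ with
$x\in Q(2\ell)$, multiply by $\bar\varphi$, sum over $Q(2\ell)$ and take the
imaginary part. This gives
\begin{equation}
  \im\varphi_x=J_\ell(\varphi)+\eta\|\varphi\|^2_{Q(2\ell)} .
  \label{eq:balance}
\end{equation}

The function $\psi$ is a wave in $A(\ell_k)$, and $\im\psi_0=\eta_k\|\psi\|^2$.
So \eqref{eq:balance} gives $\|\psi\|^2\le(1+g)\|\psi\|^2_{Q(2\ell_k)}$ at a slow
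step. To insert the factors $b_x$, call a site {\it extreme} if $b_x<1/2$. This
requires $W/2-|V_x|<\eta_k\ln4$. The probability that, at some step, $B_k$
contains two extreme sites within two bonds of each other is at most
$C\sum_k|B_k|\eta_k^2\le C\delta$. Exclude this event. For an extreme site
$x\in Q(2\ell_k)$, pick a neighbor $y\ne0$. The equation at $y$ reads
\begin{equation}
  \psi_x=(z_k-V_y)\psi_y-\sum_{x'\sim y,\ x'\ne x}\psi_{x'} ,
\end{equation}
and all sites on the right lie in $B_k$ and are not extreme. Hence
\begin{equation}
  \|\psi\|^2_{Q(2\ell_k)}\le C_0\sum_{x\in B_k}b_x|\psi_x|^2 ,
  \label{eq:edge}
\end{equation}
where $C_0$ depends only on $D$ and $W$. If $M\ge4C_0(1+g)$, every slow step
therefore has $m_k\ge4/M$.

To control $T_k$, let $\tilde G$ be the Green function at $z_k$ of $H$ restricted
to $\Lambda_k$, extended by zero. For $x\in B_k$ put $U=\im G_{xx}(z_k)$ and
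$\tilde U=\im\tilde G_{xx}$. At a slow step,
\begin{equation}
  U\le16(1+g)^2\,\tilde U .
  \label{eq:compare}
\end{equation}
To see this, assume $\tilde U<U$ and put $\beta=(\tilde U/U)^{1/2}$. The function
$\varphi=(1-\beta)\tilde Ge_x+\beta Ge_x$ solves $(H-z_k)\varphi=e_x$ on
$\Lambda_k$, so it is a wave in $A(3\ell_k)$. By \eqref{eq:balance},
\begin{equation}
  \sqrt{U\tilde U}=\beta U\le\im\varphi_x\le(1+g)\,\eta_k\|\varphi\|^2
  \le(1+g)\bigl(\sqrt{\tilde U}+\beta\sqrt U\bigr)^2=4(1+g)\tilde U ,
\end{equation}
which is \eqref{eq:compare}. Thus $T_k\le16(1+g)^2\tilde T_k$, where $\tilde T_k$
is defined by \eqref{eq:mT} with $\tilde G$ in place of $G$.

The gain is that $\tilde T_k$ depends only on the potential in $\Lambda_k$. Split
it as $\sum_{j=1}^k\tilde T_{jk}$, where $\tilde T_{jk}$ collects the sites in
$\Lambda_j\setminus\Lambda_{j-1}$. Given the potential in $\Lambda_{j-1}$, the
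mean of $\tilde T_{jk}$ is at most $(\pi+2)\eta_k|\Lambda_j|/W\le C_1M^{j-k}$.
Here $C_1\ge1$ does not depend on $M$. By Markov's inequality, the event
\begin{equation}
  \Omega_{jk}=\bigl\{\tilde T_{jk}>C_1M\,2^{-(k-j+1)}\bigr\}
\end{equation}
has conditional probability at most $(2/M)^{k-j+1}$. For disjoint integer
intervals $[j,k]$ these bounds multiply, by successive conditioning.

Call step $k$ {\it crowded} if $\tilde T_k>C_1M$, and let $n_-$ count such steps.
At a crowded step some $\Omega_{jk}$ occurs. Take the largest crowded $k$ with
one such $j$, then the largest crowded index below $j$, and so on. This covers
all crowded steps by disjoint intervals whose events occur. Sum over all families
of disjoint intervals $I$, noting that each index is the right end of at most one
member. We obtain
\begin{equation}
  \E\,2^{n_-}\le\sum_{\text{families}}\ \prod_{I}\,(4/M)^{|I|}
  \le\Bigl(\sum_{l\ge0}(4/M)^l\Bigr)^n=(1-4/M)^{-n}.
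\end{equation}
Choose $M$ so large that also $(1-4/M)^{-1}\le2^{q^2/8}$. Then $n_-\le q^2n/4$,
except with probability $2^{-q^2n/8}$.

Finally, set $Y=16(1+g)^2C_1M$. Every slow step that is not crowded is active.
By \eqref{eq:n}, all excluded events together have probability at most
$CL^{-c}$. Outside them $n_+\ge q^2n/4$. Since $\min\{u,1\}\le\sqrt u$,
Eq.~\eqref{eq:master} gives, for some $\kappa>0$,
\begin{equation}
  \E\min\{u_n,1\}\le CL^{-c}+\sqrt{\pi/W}\,(1+a)^{-q^2n/4}\le CL^{-2\kappa}.
  \label{eq:ldos}
\end{equation}

\smallskip
We next pass from the local density of states to eigenstates. Let
$w_i=\im(\lambda_i-z_n)^{-1}$ and $\bar u=N^{-1}\sum_iw_i$. For every site $x$,
\begin{equation}
  \sum_iw_i\min\{|\Psi_{i,x}|^2,1/N\}\le\min\{\im G_{xx}(z_n),\bar u\}.
\end{equation}
By \eqref{eq:poisson}, the average of $w_i$ over the energies is $w(\lambda_i)$.
The denominator in \eqref{eq:average} equals $N\,\E u_0$. Summing over $x$ and
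using translation invariance, we get
\begin{equation}
  \frac{\langle\Ns\rangle}{N}\,\E u_0\le\E\min\{u_n,\bar u\}
  \le\bigl(\E(1+\bar u)^2\bigr)^{1/2}\bigl(\E\min\{u_n,1\}\bigr)^{1/2}.
  \label{eq:transfer}
\end{equation}
The last step uses $\min\{u,\bar u\}\le(1+\bar u)\min\{u,1\}$.

Two known arguments bound the remaining factors, and we recall them for
completeness. The first is the rank-one argument of Ref.~\cite{CGK}. Changing one
$V_x$ changes $G(z_n)$ by a rank-one operator of norm at most $2/\eta_n$. It thus
changes $\bar u$ by at most $2/(N\eta_n)\le2/K$, so that
$\bar u\le\E_x\bar u+2/K$. By \eqref{eq:standard},
\begin{equation}
  \E\bar u^2=\frac1N\sum_x\E[\bar u\im G_{xx}(z_n)]
  \le\frac\pi W\Bigl(\frac\pi W+\frac2K\Bigr).
  \label{eq:second}
\end{equation}

The second is Wegner's argument for $\E u_0\ge c$~\cite{Wegner81}. Put
$S(V)=\trace\phi(H)$, where $\phi(\lambda)=\pi^{-1}\int_\lambda^\infty w$
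decreases from $1$ to $0$. Then $\partial_xS=-\im G_{xx}(z_0)/\pi$. Choose
$\epsilon>0$ so that the interval $|\mu-E_c|<W/2-2\epsilon$ meets $(-2D,2D)$. On a
large cube $Q$ of side $r$, the hopping operator has at least $cr^D$ eigenvalues
$\mu$ in this interval. Start with all potentials in $Q$ lying in
$[-W/2,-W/2+\epsilon]$, and raise them together by $W-\epsilon$. If $Q$ is cut off
from the rest of the lattice, at least $cr^D$ levels move from below
$E_c-\epsilon$ to above $E_c+\epsilon$. For $\delta\le\epsilon$, each lowers $S$ by
at least $1/2$, and no level raises it. Restoring the cut bonds changes $S$ by at
most $Cr^{D-1}$, by interlacing. So $S$ drops by at least $1$ for some fixed $r$.
Write this drop as an integral over the shift and integrate over the initial
potentials. The result is
\begin{equation}
  W|Q|\,\E u_0\ge\pi\,(\epsilon/W)^{|Q|}.
  \label{eq:dos}
\end{equation}
Equations \eqref{eq:ldos} and \eqref{eq:transfer}--\eqref{eq:dos} give the first
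bound in \eqref{eq:main}. The second follows from \eqref{eq:leak}.

\smallskip
It remains to show that (A) implies (T). Since $\Gamma_\ell$ is local, we may work
on $\mathbb Z^D$. Fix $z\in\cW$ and write $G=G(z)$. Constants are now independent
of $z$ and $\ell$. The two boundary layers of the shell are
$\Sigma_1=\{\ell\le|x|\le\ell+1\}$ and $\Sigma_2=\{2\ell\le|x|\le2\ell+1\}$. Let
$\Theta$ be the least number such that
\begin{equation}
  |(h_2,Gh_1)|\le\Theta\,\eta\,\|Gh_1\|\,\|Gh_2\|
  \label{eq:Theta}
\end{equation}
for all $h_1$ supported in $\Sigma_1$ and $h_2$ supported in $\Sigma_2$. The
scalar product is antilinear in its first entry. By complex conjugation,
\eqref{eq:Theta} also holds with $G^\dagger$ on the left.

If $\Theta\le1/2$, then $\Gamma_\ell\le\eta/2$. To see this, take a wave $\varphi$
and let $\varphi_A$ be its restriction to $A(\ell)$, extended by zero. Then
$(H-z)\varphi_A=h_1+h_2$ with supports as above, so $\varphi_A=Gh_1+Gh_2$. At
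sites $x$ of the shell, $(h_2)_x$ is minus the sum of $\varphi_y$ over neighbors
$y\notin Q(2\ell)$. Hence
\begin{equation}
  J_\ell(\varphi)=\im(\varphi_A,h_2)=\im(Gh_1,h_2)-\eta\|Gh_2\|^2
  \le\tfrac12\eta\,\|Gh_1\|\,\|Gh_2\| .
\end{equation}
Also, $2i\eta\,G^\dagger G=G-G^\dagger$ gives
$|(Gh_2,Gh_1)|\le\frac12\|Gh_1\|\|Gh_2\|$. Therefore
$\|\varphi_A\|^2\ge\|Gh_1\|\|Gh_2\|$, and the assertion follows.

We estimate $\Theta$ by doubling the imaginary part of the energy repeatedly. Let
$\omega_j=2^j\eta$ and $G_j=G(E+i\omega_j)$ for $0\le j\le j_*$, where
$1/2<\omega_{j_*}\le1$. All these energies lie in $\cW$. For every $h$,
\begin{equation}
  G_j=G_{j+1}-i\omega_jG_jG_{j+1},\qquad \|G_jh\|\le\|Gh\|,\qquad
  \|h\|\le C\|Gh\| .
  \label{eq:resolvent}
\end{equation}
Put $r_j=\ell/(8(j+1)^2)$ and $d_j=r_j+\dots+r_{j_*}<\ell/4$. Define
\begin{equation}
  \varepsilon_j^2=\omega_j^2\sum_{y\in Q(3\ell)}\ \sum_{|x-y|>r_j}|(G_j)_{xy}|^2 .
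\end{equation}
Condition (A) and translation invariance give
\begin{equation}
  \E\,\varepsilon_j^2\le C(j+1)^{2s}\,(2^j\eta\ell^D)^{1-s/D}.
  \label{eq:eps}
\end{equation}

For $h\ne0$ supported in one of the two layers, consider the norm of $G_jh$ on the
sites farther than $d_j$ from that layer, divided by $\|Gh\|$. Let $\alpha_j$ be
the supremum of this ratio over $h$ and over both layers. By conjugation, it
serves for $G_j^\dagger$ as well. In $G_jh=(1-i\omega_jG_j)G_{j+1}h$, split
$G_{j+1}h$ into its parts within and beyond distance $d_{j+1}$ of the layer. The
first part lies in $Q(3\ell)$ and reaches beyond $d_j$ only through matrix
elements counted in $\varepsilon_j$. For the second use
$\|1-i\omega_jG_j\|\le2$. Treating $G_{j_*}h$ directly, we find
\begin{equation}
  \alpha_j\le\varepsilon_j+2\alpha_{j+1}\quad(j<j_*),\qquad
  \alpha_{j_*}\le C\varepsilon_{j_*} .
  \label{eq:alpha}
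\end{equation}
Summing the first relation in \eqref{eq:resolvent} gives
\begin{equation}
  (h_2,Gh_1)=(h_2,G_{j_*}h_1)-i\sum_{j<j_*}\omega_j\,(G_{j+1}^\dagger h_2,G_jh_1).
\end{equation}
No site is within $\ell/4$ of both layers. So the $j$-th scalar product in the
sum is at most $(\alpha_j+\alpha_{j+1})\|Gh_1\|\|Gh_2\|$ in modulus. The first term
is at most $C\omega_{j_*}\alpha_{j_*}\|Gh_1\|\|Gh_2\|$. With \eqref{eq:alpha},
this yields $\Theta\le C\sum_j2^j\alpha_j\le C\sum_j(j+1)2^j\varepsilon_j$. By
\eqref{eq:eps},
\begin{equation}
  \E\,\Theta\le C(\eta\ell^D)^{(1-s/D)/2}\sum_{j\ge0}(j+1)^{s+1}\,2^{j(3-s/D)/2}.
\end{equation}
The series converges because $s>3D$. If $K$ is large, then $\E\Theta\le1/4$
whenever $\eta\ell^D\ge K$. Hence (T) holds with $g=q=1/2$, and the theorem is
proved.

\smallskip
\noindent Several points deserve a final mention.

\smallskip
\noindent{\bf (a)} Confinement without a rate needs less than (A). Suppose that
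\eqref{eq:A} holds on the periodic lattices, uniformly in $L$, for just one
$s>0$. The mean square displacement is an example. Then still
$\langle\Ns\rangle/N\to0$ and $\langle\Ps\rangle\to1$. To prove this, use
\eqref{eq:scales} with arbitrary $K$ and $M=\max\{8^D,8C_0\}$. Let $O_k$ be the
event that $z_k\in\cW$ and more than half of $\|\psi\|^2$ lies outside
$Q(2\ell_k)$. By \eqref{eq:poisson}, \eqref{eq:A} and \eqref{eq:standard},
\begin{equation}
  \E[u_n1_{O_k}]=\E[u_k1_{O_k}]\le CK^{-s/D},\qquad \Prob\{T_k>Y\}\le CK/Y ,
\end{equation}
with $C$ independent of $K$ and $Y$. By Markov's inequality, the configurations
in which one of these events occurs at more than $n/3$ steps contribute at most
$3C(K^{-s/D}+K/Y)$ to $\E\min\{u_n,1\}$. In the others, \eqref{eq:edge} gives
$n_+\ge n/3$ outside an event of vanishing probability. Their contribution tends
to zero by \eqref{eq:master}. Now let $L$, $Y$ and $K$ tend to infinity in this
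order, and use \eqref{eq:transfer}. (For $K\ge1$ the bound \eqref{eq:second} is
uniform.) Reference~\cite{HM} expected $\Ps=1$ to be needed in any derivation of
the exponent $1/3$. We find that it is a consequence of that law.

\smallskip
\noindent{\bf (b)} The theorem also constrains individual states. Apart from a
fraction $CL^{-\kappa/2}$ of the ensemble \eqref{eq:average}, every state has
$\Ns\le L^{D-\kappa/2}$ and $\Ps\ge1-L^{-\kappa/2}$. By the Cauchy--Schwarz
inequality, its participation number $1/\sum_xp_x^2$ is at most
$(\Ns+1)/\Ps^2$. The typical participation dimension is therefore below $D$ as
well.

\smallskip
\noindent{\bf (c)} Read in reverse, the theorem is an unconditional statement
about metals. If $\dir=D$ for the window exponent $\gamma$, then (A) and (T) fail
for every $\theta<\gamma$. In the model \eqref{eq:H}, eigenstates of full
dimension cannot coexist with a bounded Thouless number.

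\smallskip
\noindent{\bf (d)} Several ideas in the proof have precedents. Detecting
singularity through a square root goes back to Kakutani~\cite{Kakutani}, and
fractional moments are standard in localization theory~\cite{AM}. The link
between singular measures and the hyperbolic variation of an analytic function
is known in function theory~\cite{AAN}. Deformations of Mermin--Wagner type give
power-law decay of fractional moments for the two-dimensional vertex-reinforced
jump process~\cite{Sabot,KP}. Shifts of the potential that preserve its support
are used in the planar argument of Ref.~\cite{OpenAI}. Counting independent
shells is borrowed from percolation. To our knowledge, the use of the
phase-matched deformation $\cD$, the inequality \eqref{eq:master} and the theorem
are new.

\smallskip
\noindent{\bf (e)} The exponent $\kappa$ produced by the proof is very small. It
does not decide between the values $8/3$ and $2.73$, and it says nothing about
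super-universality~\cite{HMsuper}. The window \eqref{eq:average} holds about
$N^{1-\gamma}$ levels. This can be an arbitrarily small power of $N$, but not the
two levels sampled numerically in Ref.~\cite{HM}. Lastly,
Eq.~\eqref{eq:response} uses $G_{x0}=G_{0x}$, so the other symmetry classes
remain open.

\end{document}
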